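# Prescribing $Q$-curvature on $\mathbb S^5$ and $\mathbb S^6$ under a one-sided condition: blow up analysis and optimal energy bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the prescribed $Q$-curvature equation and its subcritical versions on $\mathbb S^5$ and $\mathbb S^6$. We show that energy bounds and the simplicity of blow up follow from a single one-sided differential inequality for the prescribed function, which may vanish and need not have bounded oscillation. We find the exact threshold for $k$ blow up points, and the optimal growth of the energy together with its optimal constant. The known compactness and existence theorems are extended to nonnegative functions.

## 1 Introduction

On the unit sphere $(\mathbb S^n,h)$, $n\ge5$, with the convention $\Delta=-\operatorname{div}\nabla$, the Paneitz operator is
$$P=\Delta^2+\tfrac12(n^2-2n-4)\Delta+d_n,\qquad d_n=\tfrac1{16}n(n-4)(n^2-4).$$
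Set $s=n-4$, $q_*=(n+4)/s$ and $2^\sharp=2n/s$. The $Q$-curvature of $g=v^{4/s}h$ is determined by $Pv=\frac s2Q\,v^{q_*}$. Prescribing it, or approximating this problem from below, leads to
$$Pv=f\,v^q,\qquad v>0,\qquad 1\le q\le q_*. \tag{P}$$
Throughout, $f\ge0$ is Lipschitz, $v\in C^4$, $\tau=q_*-q$ and $V=fv^{q-1}$. We write $\omega_n=|\mathbb S^n|$, and $|x-y|$ is the chordal distance.

The basic a priori estimate for (P) is due to Djadli, Malchiodi and Ould Ahmedou [3, Theorem 1.5]. Let $n=5,6$ and $q_i\to q_*$, and let $f_i$ be bounded in $C^{n-4}$ and bounded below by a positive constant. They prove that the solutions are bounded in $H_2^2$ and that their blow up points are isolated simple. Their proof adapts the method of Schoen–Zhang [18] and Li [14], and gives no information on the size of the bound.

Felli [5] and Jin–Li–Xiong [10] treated other dimensions and orders under flatness conditions. For $n=5,6$ these still require two-sided bounds on the derivatives of $f$ and a positive lower bound for $f$. Compactness and a degree formula for $n=6$ are proved in [3] and, for operators of order $n-2$, by Li–Tang–Zhou [13]. For $n\ge7$ the energy can be unbounded for a fixed $f$, as shown by Guo–Li [8].

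We replace all the quantitative hypotheses on $f$ by the following one, understood in the weak sense:
$$\Delta f\le L^2f+\operatorname{div}(fX),\qquad |X|\le L\ \text{ if } n=5,\qquad X=0\ \text{ if } n=6. \tag{$*_L$}$$
Here $L\ge 0$ and $X$ is a measurable vector field. The functions in [3, Theorem 1.5] satisfy $(*_L)$ with a fixed $L$; for $n=5$ take $X=-\nabla f/f$. Every nonnegative $C^2$ function with $\Delta f<0$ at its zeros also satisfies $(*_L)$ for some $L$.

**Definition 1.1** A point $p$ is a *blow up point* of a sequence of solutions if $V_i(x_i)\to\infty$ for some $x_i\to p$. It is *isolated simple* if there are local maxima $x_i\to p$ of $v_i$ and constants $\varrho,C>0$ with two properties:

- $V_i\le C|x-x_i|^{-4}$ in $B_\varrho(x_i)$;
- for large $i$, $r^{4/(q_i-1)}\bar v_i(r)$ has exactly one critical point in $(0,\varrho)$, where $\bar v_i(r)$ is the mean of $v_i$ over $\partial B_r(x_i)$.

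Under the hypotheses of [3] these are the usual notions.

**Theorem 1.2** *Let $n=5,6$. There is $C=C(n)$ such that, if $f$ satisfies $(*_L)$ and $v$ solves (P), then*
$$V^{s/4}\le C(1+L)^s\frac{v}{\min v}\quad\text{on }\mathbb S^n,\qquad\int_{\mathbb S^n}V^{n/4}\le C(1+L)^s. \tag{1}$$
*If $q\ge2$ and $\min f>0$, then also*
$$\int_{\mathbb S^n}vPv\le C\Big(\frac{(1+L)^4}{\min f}\Big)^{2/(q-1)}. \tag{2}$$
*Consider a sequence of solutions with the same $L$. Along a subsequence, either $V_i$ is bounded, or all blow up points are isolated simple and at mutual distance at least $C^{-1}(1+L)^{-1}$.*

In particular, $\int Q^{3/2}dv_g\le C(1+\max\Delta_hQ/Q)$ for every conformal metric on $\mathbb S^6$ with $Q>0$, where $C$ is an absolute constant.

To state the optimal form of these estimates, we normalize the Paneitz quotient by
$$\mathcal N(v)=\Big(\frac{\int vPv}{S_n\|v\|_{2^\sharp}^2}\Big)^{n/4},\qquad S_n=d_n\omega_n^{4/n}.$$
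It equals $1$ for round metrics and is close to $k$ for $k$ separated bubbles of equal energy. For $q=q_*$ we have $\int vPv\le S_n^{n/4}\mathcal N(v)(\min f)^{-s/4}$. Let $\mathcal N_{\max}(L)$ be the supremum of $\mathcal N(v)$ over all $f$ satisfying $(*_L)$, all $q$ and all solutions $v$.

Given distinct points $p_1,\dots,p_k\in\mathbb S^n$, consider the matrix with zero diagonal and off-diagonal entries $|p_j-p_l|^{-s}$. Let $\lambda_k$ be the minimum, over all configurations, of its largest eigenvalue. Finally set
$$\beta_5=\frac7{48},\qquad\beta_6=\frac1{60},\qquad\kappa_5=\frac{245\pi}{4096},\qquad\kappa_6=\frac2{75}.$$

**Theorem 1.3** *Let $n=5,6$.*

*i) If a sequence of solutions with $L_i\to L$ has $k$ blow up points, then $\beta_nL^s\ge\lambda_k$. Conversely, if $k\ge2$ and $\beta_nL^s=\lambda_k$, there is such a sequence with $q_i=q_*$, $f_i\to d_n$ uniformly and $\mathcal N(v_i)\to k$.*

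*ii) $\mathcal N_{\max}(L)\ge\kappa_nL^s$ for all $L$, and*
$$\lim_{L\to\infty}L^{-s}\mathcal N_{\max}(L)=\kappa_n .$$

For $k\le n+2$ we have $\lambda_k=(k-1)\big(\frac{k-1}{2k}\big)^{s/2}$. Thus two blow up points first become possible at $L=24/7$ on $\mathbb S^5$ and at $L^2=15$ on $\mathbb S^6$. Remark 3.4 shows that $(*_L)$ cannot be replaced by a bound in $W^{n-4,p}$ with $p<\infty$, and that Theorem 1.2 fails for every $n\ge7$.

We do not determine $\mathcal N_{\max}(L)$ for finite $L$, and the constant in Theorem 1.2 is not effective. On $\mathbb S^6$ we do have an explicit inequality.

**Theorem 1.4** *If $n=6$, $\Delta f\le L^2f$ and $v$ solves (P), then $\mathcal N(v)\le1+\dfrac{160}{51q}L^2$.*

Our last result allows zeros in [3, Theorems 1.8 and 1.9]. For $f\in C^2$, $f\ge0$, let $\mathcal F^+=\{\nabla f=0,\ \Delta f>0\}$. Note that $f>0$ on $\mathcal F^+$. For $n=6$ and a finite nonempty set $S\subset\mathcal F^+$, let $\rho(S)$ be the least eigenvalue of the matrix
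$$M_{pp}=\frac{\Delta f(p)}{f(p)},\qquad M_{pp'}=-\frac{60}{|p-p'|^2}\quad(p\ne p'\in S).$$
This matrix is congruent to that of [13]. Its off-diagonal constant is twice the one printed in [3], and is recomputed in Section 3.3. We write $m(f,p)$ for the Morse index.

**Theorem 1.5** *Let $n=5,6$, $q=q_*$, and let $f\in C^2(\mathbb S^n)$ be nonnegative, with $\Delta f\neq0$ at every critical point. If $n=6$, assume that $\rho(S)\ne0$ for all $S$. Then, for $0<\alpha<1$, the solutions of (P) are bounded in $C^{4,\alpha}$ and bounded away from zero. These bounds are uniform for nonnegative functions $C^2$-close to $f$.*

*If in addition $f$ is a Morse function, then (P) has a solution provided that*
$$\sum_{p\in\mathcal F^+}(-1)^{m(f,p)}\ne-1\quad(n=5),\qquad\sum_{\rho(S)>0}(-1)^{|S|-1+\sum_{p\in S}m(f,p)}\ne1\quad(n=6).$$

The Pohozaev identity involves $x\cdot\nabla f$, which $(*_L)$ does not control. We use instead a localized form, for variable $Q$, of the Obata type identity of Vétois [20], as simplified by Case [1]. In it $f$ enters only through $\Delta f$, and its flux around a pole measures the regular part of the limit function.

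For second order equations, identities of Obata type were used for a priori estimates by Gidas–Spruck [6], who also consider subharmonic coefficients, and by Chang–Gursky–Yang [2]. Related fourth order identities give Liouville theorems for constant coefficients in [12, 16].

Section 2 contains the local analysis. Theorems 1.2–1.5 are proved in Section 3. The Appendix collects elementary facts on potentials, the identity and the computation of its flux.

## 2 Estimates for isolated simple blow up points

From now on $n\in\{5,6\}$. We write $\lesssim$ and $\approx$ for inequalities up to constants.

Let $M_R\subset\mathbb R^{n+1}$ be a sphere of radius $R\ge1$, and let $M_\infty=\mathbb R^n$. On $M_R$ the Green's function of $P$ is $\gamma|x-y|^{-s}$, where $\gamma^{-1}=2(n-2)(n-4)\omega_{n-1}$. A solution of (P) on $M_R$ is therefore the *potential* of the measure $\nu=\gamma Pv\,dv_h$:
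$$v(x)=\int|x-y|^{-s}d\nu(y).$$
On $M_\infty$ we allow a potential to contain a nonnegative additive constant.

Multiplying $v$ by a constant preserves $V$ and $(*_L)$. Taking $r$ as the unit of length replaces $(R,L,\|X\|_\infty,V)$ by $(R/r,\,rL,\,r\|X\|_\infty,\,r^4V)$. Sequences are centered at the origin and compared in stereographic coordinates. In this section a *solution* always satisfies $(*_L)$, and we use the notation $u,J,E,t,a,\mathcal D,\Phi_a,\Sigma$ of Section 4.2.

We begin with a Liouville theorem. For constant $f$, the classification is due to Lin [15].

**Proposition 2.1** *Let $v_i$ be solutions on $M_{R_i}$, with $R_i\to\infty$, $L_i\to0$, $v_i(0)=1$, $V_i(0)\ge1$ and $V_i$ locally uniformly bounded. Suppose that $q_i\to q$ and that $v_i$ converges to a potential $v$ on $\mathbb R^n$.*

*Assume that there are a constant $K$ and a possibly empty set $Z\subset\mathbb R^n$, with mutual distances at least $1$, such that*
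$$V:=\frac{\Delta^2v}{v}\le K\ \text{ outside }\bigcup_{z\in Z}B_{1/8}(z),\qquad v\le K\nu(B_{1/2}(z))\ \text{ in }B_{1/2}(z)\setminus B_{1/4}(z)\quad(z\in Z).$$
*Then $q=q_*$ and $v=m(\mu^2+|x-x_0|^2)^{-s/2}$ for some $m,\mu>0$ and $x_0\in\mathbb R^n$.*

PROOF The $f_i$ are locally bounded and converge weakly to some $f\ge0$ with $\Delta^2v=fv^q$. This $f$ is subharmonic because $L_i\to0$, and it is nonzero by Lemma 4.1(c). Hence its means over $B_r$ are bounded below for large $r$.

Put $b_r=\inf_{B_r}v\le1$. By Lemma 4.1(a),
$$b_r^qr^n\lesssim\nu(B_r)\lesssim r^sb_r.$$
Thus $q>1$, so that $a>0$, and $b_r\lesssim r^{-s/2}$.

The convergence $v_i\to v$ holds in $C^3_{loc}$. Dropping $\Sigma$ in (13) and passing to the limit, we get for every cut-off $\eta\geq0$
$$a\int\eta\mathcal D\,dv_g+\Phi_a(v,\eta)+t\int Q\Big(a\eta\frac{|\nabla u|^2}u+\langle\nabla u,\nabla\eta\rangle\Big)dv_g\le0 .$$
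Let $D$ denote Euclidean derivatives, let $W$ be as in Lemma 4.1(e), and set
$$\Gamma=W|D\eta|+W^{1/2}|D^2\eta|+|D^3\eta|.$$
In the metric $g$ we have $|\nabla u|\lesssim W^{1/2}$, $|\nabla^2u|\lesssim W/u$ and $J+|E|\lesssim W/u^2$. Moreover $uJ+2\psi=4W/u$. By (12), the integrand of $\Phi_a$ is therefore
$$\lesssim\big(u^{-2}|\nabla J|+u^{-3}W^{1/2}|E|\big)\Gamma\lesssim\mathcal D^{1/2}u^{-5/2}\Gamma .$$
Since $u^{n-5}=v^{s-1}$, Young's inequality gives
$$\int\eta\Big(\mathcal D+tQ\frac{|\nabla u|^2}u\Big)dv_g\lesssim\int\eta^{-1}\big(\Gamma^2+V|D\eta|^2\big)v^{s-1}dx. \tag{3}$$

We choose $\eta$ constant near each point of $Z$. Let $\Psi:\mathbb R^n\to\mathbb R^n$ equal $z$ on $B_{1/4}(z)$ and the identity outside the balls $B_{1/2}(z)$, with $\Psi-\mathrm{id}$ bounded in $C^3$. Take $\eta=\chi(\Psi/r)^6$, where $\chi$ is a cut-off for $B_1$ supported in $B_2$.

Put $\Omega=B_{3r}\setminus\bigcup B_{1/4}(z)$ and $\mathcal A=\Omega\cap\bigcup B_{1/2}(z)$. For large $r$, the derivatives of $\eta$ vanish outside $\Omega$, and
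$$\eta^{-1}|D^j\eta|^2\lesssim r^{-2j}+r^{-2}1_{\mathcal A}\qquad (j=1,2,3).$$
By Lemma 4.1(b), $W\lesssim1$ on $\Omega$. With $b=b_{4r}$, the right side of (3) is thus
$$\lesssim b^{s-2}r^{-2}\Big(\int_\Omega W^2v+r^{-4}\int_{B_{3r}}v+\int_{\mathcal A}v+\nu(B_{3r})\Big).$$
The last three terms are $\lesssim r^sb$, by Lemma 4.1(a) and the hypothesis on $Z$.

For the first, split the integral defining $Wv$ at $|x-y|=1/16$. Use $W\lesssim1$ for the near part and the Cauchy–Schwarz inequality for the far part. On $\Omega$ this gives
$$W^2v\lesssim\int_{|x-y|<1/16}|x-y|^{2-n}d\nu(y)+\int_{|x-y|\ge1/16}|x-y|^{-n}d\nu(y).$$
Consequently
$$\int_\Omega W^2v\lesssim\nu(B_{4r})\log r+r^s\int_{|y|\ge4r}|y|^{-s}d\nu\lesssim r^sb\log r.$$
So the right side of (3) is $\lesssim b^{s-1}r^{s-2}\log r\lesssim r^{-1}\log r$, which tends to zero.

We conclude that $\mathcal D\equiv0$, and hence $E=0$, because $W>0$. This means that the Hessian of $1/u$ is pure trace. Since $1/u$ is positive and nonconstant, $v$ has the stated form. Then $Q$ is a positive constant, and (3) also gives $t=0$. ∎

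**Proposition 2.2** *Let $v_i$ be solutions on $M_{R_i}$ with $R_i\ge8$ and $L_i$ bounded. Suppose that $V_i(z_i)\to\infty$ and*
$$V_i\le K\min\{V_i(z_i),|x-z_i|^{-4}\}\quad\text{in }B_4(z_i).$$
*Along a subsequence there are $\mu_i\approx V_i(z_i)^{-1/4}$, numbers $m_i>0$, and local maxima $x_i$ of $v_i$ with $|x_i-z_i|\lesssim\mu_i$, for which the following holds. Take $x_i$ as the origin and put $w_i=v_i/m_i$.*

*i) $\mu_i^sw_i(\mu_i\,\cdot)\to(1+|x|^2)^{-s/2}$ in $C^3_{loc}$, and $\tau_i\lesssim\mu_i^s$.*

*ii) $w_i\approx(\mu_i+|x|)^{-s}$ in $B_2$.*

*iii) $w_i\to|x|^{-s}+H$ in $C^3_{loc}(B_2\setminus\{0\})$, where $H$ is a potential and*
$$H(0)\le\beta_5\limsup\|X_i\|_\infty\quad(n=5),\qquad H(0)\le\beta_6\limsup L_i^2\quad(n=6).$$

*iv) The blow up is isolated simple.*

PROOF Take $V_i(z_i)^{-1/4}$ as the unit of length and apply Proposition 2.1 with $Z=\emptyset$. This gives $x_i,\mu_i,m_i$, the convergence in i), and $\tau_i\to0$.

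We drop the index $i$ and normalize $v=w$. The function $(1+|x|^2)^{-s/2}$ is the potential of a measure of mass one. Hence
$$w\gtrsim(\mu+|x|)^{-s}\ \text{ everywhere},\qquad V\lesssim(\mu+|x|)^{-4}\ \text{ in }B_3.$$
In Steps 1–3 we assume that $w\lesssim(\mu+|x|)^{-s}$ in $B_1$. By Lemma 4.1 this implies ii), as well as $\nu(B_2)\lesssim1$ and $|\nabla^jw|\lesssim(\mu+|x|)^{-s-j}$ in $B_2$ for $j\le3$.

**Step 1: the necks carry no mass.** Apply (13) with $\eta=1$ in $B_{3/2}$ and $\eta$ supported in $B_2$. The terms on the left containing derivatives of $\eta$ are bounded. On the right,
$$\int f\varphi=\gamma^{-1}\!\int\eta\,w^{s-2}d\nu,\qquad\int f|\nabla\varphi|\le\gamma^{-1}\!\int\big(|\nabla\eta|+4\eta|\nabla\log u|\big)\frac{d\nu}w\quad(n=5). \tag{4}$$
Both are bounded. So every nonnegative term on the left of (13) is bounded.

By the convergence in i), the integral of $Q|\nabla u|^2u^{-1}dv_g$ over $B_\mu$ is $\gtrsim\mu^{-s}$. Thus $\tau\lesssim\mu^s$, and in particular $\mu^\tau\to1$. The term containing $\Sigma$ then gives
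$$\int_{B_{3/2}}(\mu+|x|)^{2-2n}d\Sigma\lesssim1. \tag{5}$$

Let $\bar f(r)$ be the mean of $f$ over the geodesic sphere of radius $r$. The divergence theorem gives $\bar f'\le\Sigma(B_r)/|\partial B_r|+L\bar f$ almost everywhere. Also $\bar f(\mu)\lesssim\mu^4$, because $f=Vw^{1-q}$. Hence, for $\mu\le r\le5/4$,
$$\bar f(r)\lesssim\mu^4+G(r),\qquad G(r)=\int_\mu^r\Sigma(B_\rho)\rho^{1-n}d\rho .$$
By (5) and Fubini's theorem, $\int_\mu^{5/4}G(r)r^{-s-5}dr\lesssim1$.

In this range the radial distribution of $\nu$ is $\lesssim\bar f(r)r^{-5}dr$. Therefore
$$\nu(B_\delta\setminus B_{T\mu})\lesssim T^{-4}+\delta^s\qquad(T\ge1,\ \delta\le1). \tag{6}$$
By Lemma 4.1(d), we may assume that $\nu$ converges to $\delta_0+\nu'$, where $\nu'$ has no atom at $0$. The estimate for $G$ shows that $\int_{B_1}|y|^{-s}d\nu'<\infty$. This proves the convergence in iii), with $H(0)<\infty$.

**Step 2: $H(\rho\,\cdot)\to H(0)$ in $C^3(\{1\le|x|\le2\})$ as $\rho\to0$.** By Step 1, $\nu'(B_\rho)=o(\rho^s)$. By Lemma 4.1(c) and ii), the density of $\nu'$ in $B_{4\rho}\setminus B_{\rho/2}$ is
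$$\lesssim\rho^{-n}\nu'(B_{8\rho})=o(\rho^{-4}).$$
So the parts of $\nu'$ in $B_{\rho/2}$ and in $B_{4\rho}\setminus B_{\rho/2}$ contribute $o(1)$ in $C^3$. The remaining part of $H(\rho\,\cdot)$ tends to $H(0)$ by dominated convergence.

**Step 3: the bound for $H(0)$.** Apply (13) with the cut-off $\eta_\rho$ of Lemma 4.3 and drop the nonnegative terms on the left. Let $i\to\infty$ and then $\rho\to0$. By Step 2 and Lemma 4.3, the left side tends to $480\,\omega_4H(0)$ if $n=5$, and to $960\,\omega_5H(0)$ if $n=6$.

If $n=6$, then by (4) the right side has upper limit $\gamma^{-1}\limsup L_i^2=16\,\omega_5\limsup L_i^2$.

If $n=5$, then by (4) and (6) only the term containing $\nabla\log u$ survives, and only the balls $B_{T\mu}$ contribute to it. The weak limit of $\mu^4V(\mu\,\cdot)$ is $105(1+|x|^2)^{-4}$. So the right side has upper limit at most
$$2\limsup\|X_i\|_\infty\int_{\mathbb R^5}\frac{840|x|}{(1+|x|^2)^5}\,dx=70\,\omega_4\limsup\|X_i\|_\infty .$$
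This proves iii).

**Step 4: removal of the assumption.** Let $\rho_i\le1$ be the largest radius for which $w_i\le2(\mu_i^2+|x|^2)^{-s/2}$ in $B_{\rho_i}$. Then $\rho_i/\mu_i\to\infty$.

Suppose that $\rho_i\to0$, and take $\rho_i$ as the unit of length. Steps 1–3 apply, now with $L_i\to0$. They give $H(0)=0$, hence $H\equiv0$. This contradicts the maximality of $\rho_i$. So $\rho_i\gtrsim1$, and Lemma 4.1(b) yields the assumption.

Finally, the same argument shows that $r_i^sw_i(r_i\,\cdot)\to|x|^{-s}$ whenever $r_i\to0$ and $r_i/\mu_i\to\infty$. So such $r_i$ cannot be critical points of $r^{4/(q_i-1)}\bar v_i(r)$. Together with i), this proves iv). ∎

## 3 Applications

### 3.1 A priori estimates on $\mathbb S^5$ and $\mathbb S^6$

Let $v$ be a solution on $\mathbb S^n$ and put $\ell=(1+L)^{-1}$. We select concentration points by a variant of the procedures in [18, 4]. Fix $K\ge8$. Given $z_1,\dots,z_j$, $j\geq0$, let $z_{j+1}$ maximize $V$ over the compact set
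$$\big\{x:\ V(x)^{1/4}\min\big(\ell,\operatorname{dist}(x,\{z_1,\dots,z_j\})\big)\ge K\big\},$$
as long as this set is nonempty. The process stops, and produces a finite, possibly empty set $Z$.

For $z\in Z$ put $\mu_z=V(z)^{-1/4}$, $\ell_z=\min(\ell,\operatorname{dist}(z,Z\setminus\{z\}))$ and $B^z=B_{\ell_z/2}(z)$. Then
$$V^{1/4}\min(\ell,\operatorname{dist}(\cdot,Z))\le K,\qquad\mu_z\le\ell_z/K,\qquad V\le16V(z)\ \text{ in }B^z. \tag{7}$$
The second property holds because $V(z_j)$ is nonincreasing in $j$. For the third, a point of $B^{z_j}$ with $V>V(z_j)$ was not admissible at step $j$, so it satisfies $V^{1/4}\le2K/\ell_{z_j}$.

With constants depending only on $n$ and $K$, we also have
$$v\approx v(z)\Big(1+\frac{|x-z|}{\mu_z}\Big)^{-s}\ \text{in }B^z,\qquad\nu(B_{\mu_z}(z))\approx v(z)\mu_z^s,\qquad\tau\lesssim\Big(\frac{\mu_z}{\ell_z}\Big)^s. \tag{8}$$
The middle estimate follows from Lemma 4.1(a)–(c). It suffices to check the other two along sequences. If $\ell_z/\mu_z$ stays bounded, they follow from Lemma 4.1(b). If it tends to infinity, they follow from Proposition 2.2, with $\ell_z/8$ as the unit of length, and Lemma 4.1(b).

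**Proposition 3.1** *If $K=K(n)$ is large enough, then $\ell_z\gtrsim\ell$ for all $z\in Z$.*

PROOF Otherwise there is a sequence for which the distance between the closest pair $z_i,z_i'\in Z_i$ is $o(\ell_i)$. Take this distance as the unit of length and $z_i$ as the origin. Then $R_i\to\infty$ and $L_i\to0$.

Let $Z_i'=\{z\in Z_i:\mu_z\le1/4\}$. This set contains $z_i$ and $z_i'$. By (7), $V_i\lesssim1$ outside the balls $B_{1/8}(z)$, $z\in Z_i'$. By (8),
$$v_i\lesssim\nu_i(B_{1/4}(z))\quad\text{in }B_{1/2}(z)\setminus B_{1/4}(z),\qquad z\in Z_i'. \tag{9}$$

*Case 1: $V_i$ is not locally uniformly bounded.* By (7), along a subsequence $V_i(z_i'')\to\infty$ for some $z_i''\in Z_i$ at bounded distance from the origin. Proposition 2.2 applies at $z_i''$ and gives $H\equiv0$. So $\nu_i/m_i$ converges to a Dirac mass at $\lim z_i''$, while $v_i/m_i$ is locally bounded below. This contradicts (9) at one of the points $z_i,z_i'$ that differs from $z_i''$.

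*Case 2: $V_i$ is locally uniformly bounded.* By Proposition 2.1, a subsequence of $v_i/v_i(0)$ converges to $m(\mu^2+|x-x_0|^2)^{-s/2}$. One of the points $z_i,z_i'$ has a limit $z$ with $|z-x_0|\ge1/2$. In $B_{1/4}(z)$ the limit function varies by a factor of at most $9$, and the weak limit of $V_i$ is
$$16d_n\mu^4(\mu^2+|x-x_0|^2)^{-4}\le256\,d_n.$$
By Lemma 4.1(c), the value of $V_i$ at that point of the pair is eventually at most some $C_0(n)$. By (7) it is at least $K^4$. This is a contradiction if $K^4>C_0(n)$. ∎

PROOF OF THEOREM 1.2 Fix $K$ as in Proposition 3.1. Outside the balls $B^z$ we have $V\lesssim\ell^{-4}$, and the first estimate in (1) is clear. In $B^z$, (7) and (8) give
$$V^{s/4}\lesssim(\mu_z+|x-z|)^{-s}\approx\frac{v}{v(z)\mu_z^s},\qquad\min v\lesssim v(z)\mu_z^s\ell^{-s}.$$
This proves the first estimate. Since $\min v\ge2^{-s}\nu(\mathbb S^n)$, it follows that
$$\int V^{n/4}=\gamma^{-1}\int\frac{V^{s/4}}v\,d\nu\lesssim\ell^{-s}\frac{\nu(\mathbb S^n)}{\min v}\lesssim\ell^{-s}.$$

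Next, (7) and (8) give $\tau V^{s/4}\lesssim\ell^{-s}$ everywhere. For $q\ge2$ we deduce
$$vPv=f^{-\frac2{q-1}}V^{n/4}\big(V^{s/4}\big)^{\frac\tau{q-1}}\lesssim(\min f)^{-\frac2{q-1}}V^{n/4}\,\ell^{-\frac{s\tau}{q-1}}.$$
As $s+s\tau/(q-1)=8/(q-1)$, this yields (2).

For a sequence with fixed $L$, the cardinality of $Z_i$ is bounded. Along a subsequence, the blow up points are the limits of those $z\in Z_i$ for which $\mu_z\to0$. Propositions 3.1 and 2.2 conclude the proof. ∎

### 3.2 Optimal constants

Let $I_n$ be the mean of $|x-y|^{-s}$ over $y\in\mathbb S^n$. From $P1=d_n$ we get $I_n=(\gamma d_n\omega_n)^{-1}$. Thus $I_5=256/(105\pi)$, $I_6=5/8$ and $\kappa_n=\beta_n/I_n$.

**Lemma 3.2** *We have $\lambda_k\le(k-1)I_n$ and $\lambda_k/k\to I_n$. For $k\le n+2$, $\lambda_k=(k-1)(\frac{k-1}{2k})^{s/2}$.*

PROOF The largest eigenvalue lies between the mean and the maximum of the row sums. Consider a configuration minimizing $\sum_{j\ne l}|p_j-p_l|^{-s}$. Each of its points minimizes the potential of the others, so every row sum is at most $(k-1)I_n$. The minimal value of the sum is $(I_n+o(1))k^2$, by the classical theorem on Riesz energies [11, Chapter II]. This gives the first two claims.

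The last one follows from Jensen's inequality and $\sum_{j,l}|p_j-p_l|^2\le2k^2$, with equality for a regular simplex. ∎

**Lemma 3.3** *For every $\varepsilon>0$ there is $\delta=\delta(n,\varepsilon)>0$ with the following property. If $Z_\delta=\{z\in Z:\mu_z\le\delta\ell\}$ has $k\ge1$ points, then*
$$\lambda_k\le\beta_nL^s+\varepsilon\ell^{-s},\qquad\int_{B^z}vPv\le(1+\varepsilon)S_n\|v\|^2_{L^{2^\sharp}(B^z)}\quad(z\in Z_\delta).$$

PROOF Put $m_z=\nu(B_{\sqrt{\mu_z\ell}}(z))$. Take any sequence with $\mu_z/\ell\to0$, and apply Proposition 2.2 with $\ell_z/8$ as the unit of length. By (6), $m_z/m_i\to1$ in that unit. So iii) gives, in the original unit,
$$\int_{\mathbb S^n\setminus B^z}|z-y|^{-s}d\nu(y)\le\big(\beta_nL^s+o(\ell^{-s})\big)m_z .$$
Hence, if $\delta$ is small enough, every $z\in Z_\delta$ satisfies
$$\sum_{z'\in Z_\delta\setminus\{z\}}m_{z'}|z-z'|^{-s}\le(\beta_nL^s+\varepsilon\ell^{-s})m_z.$$
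Since the vector $(m_z)$ is positive, the Perron–Frobenius theorem gives the first inequality.

For the second, work in the normalization of Proposition 2.2. The integral of $vPv$ over $B^z\setminus B_{T\mu}$ is $\lesssim(T\mu)^{-s}$. On $B_{T\mu}$ we use i). It remains to note that $U=(1+|x|^2)^{-s/2}$ satisfies $\int U\Delta^2U=S_n\|U\|_{2^\sharp}^2$. ∎

PROOF OF THEOREM 1.3 **Upper bounds.** The first claim of i) is immediate from Lemma 3.3, since $\varepsilon$ is arbitrary.

For ii), fix $\varepsilon$ and let $k=|Z_\delta|$. Let $x$ lie outside the balls $B^z$, $z\in Z_\delta$. By (7), $V\le C_\varepsilon\ell^{-4}$ in a ball of radius $c\ell$ about $x$. Lemma 4.1(b) then gives $v(x)\le C_\varepsilon\ell^{-s/2}\|v\|_{2^\sharp}$. Moreover $\int Pv=d_n\int v\lesssim\|v\|_{2^\sharp}$. By Lemma 3.3 and Hölder's inequality,
$$\mathcal N(v)^{4/n}\le(1+\varepsilon)k^{4/n}+C_\varepsilon\ell^{-s/2}.$$
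Lemmas 3.2 and 3.3 give $k\le(\kappa_n+C\varepsilon)L^s$ for large $L$. Since $s/2<4s/n$, we obtain $\limsup L^{-s}\mathcal N_{\max}(L)\le\kappa_n$.

**Examples.** As in [19], for instance, we choose $v$ first and read off $f$. Fix $k\ge2$ distinct points $p_j$, no two of them antipodal. Let $\lambda$ be the largest eigenvalue of the associated matrix, and let $(\alpha_j)$ be a positive eigenvector. For small $\varepsilon$, define
$$(2\mu_j)^{s/2}=\varepsilon\alpha_j,\qquad\varrho_j^2=\mu_j^2+(1-\mu_j^2/4)|x-p_j|^2,\qquad U_j=\varepsilon\alpha_j\varrho_j^{-s}.$$
Then $PU_j=d_nU_j^{q_*}$. We define a function $v_0$ and expand $f_0=v_0^{-q_*}Pv_0$ near $p_j$.

If $n=6$, take $v_0=\sum U_j$. Near $p_j$ we have $U_l/U_j=(\alpha_l/\alpha_j)\varrho_j^2/\varrho_l^2$. So, as $\varepsilon\to0$, $f_0/d_6$ converges smoothly near $p_j$ to a function of the form
$$1-5\lambda|x-p_j|^2+O(|x-p_j|^3).$$
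Its Laplacian at $p_j$ is $60\lambda=\lambda/\beta_6$.

If $n=5$, a correction is needed. Let $y$ be the stereographic coordinates centered at $p_j$ in which $h=(1+|y|^2/4)^{-2}dy^2$. In the variable $\xi=y/\mu_j$, the metric $U_j^4h$ is the round metric $4(1+|\xi|^2)^{-2}d\xi^2$. On this copy of $\mathbb S^5$ consider
$$\zeta(\xi)=9\sqrt{1+|\xi|^2}-\tfrac{48}7|\xi|,$$
which belongs to $L^p$ for $p<5$. It is orthogonal to the first spherical harmonics. Indeed it is radial, and after an integration by parts the remaining condition reads
$$\int\frac{\xi\cdot D\zeta}{(1+|\xi|^2)^5}\,d\xi=\omega_4\Big(9\cdot\frac2{63}-\frac{48}7\cdot\frac1{24}\Big)=0.$$
These harmonics span the kernel of $P-9d_5$. Hence there is $\theta\in W^{4,p}\subset C^2$, for $p$ close to $5$, with $P\theta=d_5(9\theta+\zeta)$.

Write $\theta_j,\zeta_j$ for these functions evaluated at $y/\mu_j$, and take $v_0=\sum U_j(1+\lambda\mu_j\theta_j)$. By conformal invariance,
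$$Pv_0=d_5\sum U_j^9\big(1+\lambda\mu_j(9\theta_j+\zeta_j)\big).$$
The function $\mu_j\theta_j$ is $O(\mu_j)$, with gradient $O(\mu_j^2/\varrho_j^2)$. Let $\mathcal R$ denote any function that is $O(\varrho_j^2)$ with gradient $O(\varrho_j)$. Near $p_j$,
$$\frac{v_0}{U_j}=1+\lambda\mu_j\theta_j+\lambda\sqrt{\mu_j^2+|y|^2}+\mathcal R,$$
$$\frac{Pv_0}{d_5U_j^9}=1+9\lambda\mu_j\theta_j+9\lambda\sqrt{\mu_j^2+|y|^2}-\frac{48}7\lambda|y|+\mathcal R.$$
Therefore $f_0/d_5=1-(\lambda/\beta_5)|y|+\mathcal R$.

In both dimensions we now truncate. Fix a small $r_0$, and then $\delta\ll r_0^s$. Let $\Theta$ be smooth, convex and nondecreasing, equal to the identity above $d_n(1-\delta)$ and constant below $d_n(1-3\delta)$. Let $f_1=\Theta(f_0)$ in the balls $B_{r_0}(p_j)$, and extend it by that constant.

For small $\varepsilon$, $f_1=f_0$ in fixed neighbourhoods of the $p_j$, and $f_1$ is constant near the boundaries of the balls. In the balls, $|\nabla f_1|\le|\nabla f_0|$, and for $n=6$ convexity gives $\Delta f_1\le(\Delta f_0)_+$.

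Define $v$ by $Pv=f_1v_0^{q_*}$. Then $P(v-v_0)$ vanishes near the $p_j$. It is $O(\varepsilon^{q_*})$ in $L^p$, $p<5$, if $n=5$, and in $L^\infty$ if $n=6$. Thus $v-v_0=O(\varepsilon^{q_*})$ in $C^s$. Since $\varepsilon/v_0$ is bounded in $C^s$, we get $v/v_0\to1$ in $C^s$.

So $v$ solves (P) with $q=q_*$ and $f=f_1(v_0/v)^{q_*}$. As $\varepsilon\to0$:

- $f$ satisfies $(*_L)$ with $\beta_nL^s=\lambda+O(r_0)+o(1)$, taking $X=-\nabla f/f$ if $n=5$;
- $|f-d_n|\le C\delta$;
- $v$ blows up exactly at the $p_j$, and $\int v^{2^\sharp}\to k\omega_n$.

In particular $\mathcal N(v)=k+O(\delta)+o(1)$. Now let the points approach a minimizing configuration and let $r_0,\delta\to0$. A diagonal sequence proves the second claim of i).

Finally, let $L>0$ and $k=\lceil\kappa_nL^s\rceil$. Then $\lambda_k\le(k-1)I_n<\beta_nL^s$. So $\mathcal N_{\max}(L)\ge k$, by the examples if $k\ge2$ and by the constant solution if $k=1$. ∎

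**Remark 3.4** Choose $\Theta''\lesssim1/\delta$. Then the derivatives of $f_1$ of order $s$ are bounded independently of $\delta$, and are supported in a set whose measure tends to zero with $\delta$. So, for every $k\geq2$, there are solutions with $\mathcal N\to k$ and $f\to d_n$ in $W^{s,p}$ for all $p<\infty$.

For $n\ge7$, the construction with $v_0=\sum U_j$ gives $d_n-f_0\approx\varrho_j^s$ and $|\nabla^if_0|\lesssim\varrho_j^{s-i}$ for $i=1,2$. Hence $|\nabla^2f_1|\lesssim\delta^{1-2/s}$. We get $\mathcal N\to k$ with $f\to d_n$ in $C^2$, so Theorem 1.2 fails in these dimensions.

PROOF OF THEOREM 1.4 Here $u=v$ and $a=q$. Since $v\ge\nu(\mathbb S^6)/4$ and $I_6=5/8$, we have $\int v\le\frac52\omega_6\min v$. By (12), $\mathcal D\ge\frac{34}5vJ|E|^2$. Thus (13) with $\eta=1$ gives
$$\frac{34q}5\min v\int J|E|^2dv_g\le L^2\int fv^q=24L^2\int v\le60L^2\omega_6\min v .$$
That is, $\int J|E|^2dv_g\le150L^2\omega_6/(17q)$.

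By the Chern–Gauss–Bonnet formula, the integral of $\sigma_3$ of the Schouten tensor is conformally invariant on $\mathbb S^6$ (see [21]). Explicitly,
$$\int\Big(\frac59J^3-2J|E|^2+2\operatorname{tr}E^3\Big)dv_g=15\,\omega_6 .$$
By Lemma 4.1(e), $\operatorname{tr}E^3\ge-\frac53J|E|^2$. Therefore
$$\frac1{27\omega_6}\int J^3dv_g\le1+\frac{16}{45\omega_6}\int J|E|^2dv_g\le1+\frac{160L^2}{51q}.$$
Finally, $\int vPv=\int Q\,dv_g\le\frac83\int J^2dv_g$. By Hölder's inequality, $\mathcal N(v)\le(27\omega_6)^{-1}\int J^3dv_g$. ∎

### 3.3 Compactness and existence for nonnegative functions

PROOF OF THEOREM 1.5 Let $f_i\ge0$ converge to $f$ in $C^2$, and let $v_i$ be corresponding solutions. At the zeros of $f$ we have $\Delta f<0$. So, for large $i$, the $f_i$ satisfy $(*_L)$ with $X=0$ and a fixed $L$.

If $V_i$ is bounded, then $v_i\approx\min v_i$ by Lemma 4.1(b). The relation $d_n\int v_i=\int f_iv_i^{q_*}$ then gives $v_i\approx1$, and Schauder estimates apply.

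Suppose instead that a subsequence has blow up points $p^1,\dots,p^k$, as in Theorem 1.2. By (8) and $\min v_i\gtrsim\nu_i(\mathbb S^n)$, their masses $m_i^j$ are all comparable to $\nu_i(\mathbb S^n)$. We may assume that $m_i^j/m_i^1\to\alpha_j>0$. Away from the $p^j$ we have $v_i\approx m_i^1$, by Lemma 4.1(b). If $n=5$, then $H\equiv0$ in Proposition 2.2, because $X=0$. Hence $k=1$ in that case.

Fix $p=p^j$, and write $x_i,\mu,m$ for its center, scale and mass. The rescaled equation gives
$$16d_n\,\mu^4m^{-8/s}\to f(p). \tag{10}$$
Let $\Omega=\mathbb S^5$ if $n=5$, and let $\Omega$ be a small fixed ball about $p$ if $n=6$. Write $v_i=v^{in}+v^{out}$, the potentials of the parts of $\nu_i$ inside and outside $\Omega$.

For a conformal Killing field $Y$ we have
$$(Y_x+Y_y)\log|x-y|=\frac{\operatorname{div}Y(x)+\operatorname{div}Y(y)}{2n}.$$
By symmetry it follows that $\int_\Omega(2^\sharp Yv^{in}+v^{in}\operatorname{div}Y)d\nu_i=0$. An integration by parts then gives the local Kazdan–Warner identity
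$$\gamma\int_\Omega v_i^{2^\sharp}\,Yf_i=-\int_\Omega\big(2^\sharp Yv^{out}+v^{out}\operatorname{div}Y\big)d\nu_i+O(m^{2^\sharp}).$$
The right side is zero for $n=5$. For $n=6$ the integral on the right is $O(m^2)$.

Divide by $\gamma\int_\Omega v_i^{2^\sharp}\approx m^{2^\sharp}\mu^{-n}$. By (10), the right side becomes $O(\mu^2)$. Taking Killing fields $Y$, we get $|\nabla f_i(x_i)|=O(\mu)$. In particular $\nabla f(p)=0$.

Now take $Y=\frac12\nabla|x-x_i|^2$. By Proposition 2.2 i) and ii), the normalized measure $v_i^{2^\sharp}dv_h$ on $\Omega$ has first moments $o(\mu)$ about $x_i$. Its matrix of second moments is $\mu^2(\frac1{n-2}\mathrm{Id}+o(1))$. So the normalized left side equals
$$-\mu^2\Big(\frac{\Delta f(p)}{n-2}+o(1)\Big).$$
For $n=5$ we get $\Delta f(p)=0$, a contradiction.

For $n=6$ we have $\gamma\int_\Omega v_i^6=(1+o(1))m^6\mu^{-6}/960$. Using (10), we find
$$\Delta f(p)=10f(p)\,m^{-2}\int_\Omega\big(6Yv^{out}+v^{out}\operatorname{div}Y\big)d\nu_i+o(1).$$
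Since $\Delta f(p)\ne0$, this forces $f(p)>0$. Then $m\to0$ by (10), and $\nu_i/m$ converges to a combination of Dirac masses at the $p^l$. Therefore
$$\frac{\Delta f(p^j)}{f(p^j)}\,\alpha_j=60\sum_{l\ne j}\frac{\alpha_l}{|p^j-p^l|^2}\qquad(j=1,\dots,k).$$
If $k=1$, this says $\Delta f(p)=0$. If $k\ge2$, all the $p^j$ lie in $\mathcal F^+$ and $M$ has a positive null vector. Its least eigenvalue is then zero, by the Perron–Frobenius theorem. Both cases are excluded, and the a priori bounds follow.

For positive Morse functions, the existence statement is [3, Theorem 1.8] if $n=5$. If $n=6$ it is [3, Theorem 1.9], in the form given in [13, Theorem 1.2]. For small $\varepsilon>0$, the function $f+\varepsilon$ has the same critical points and Morse indices as $f$, and the same signs of the $\rho(S)$. So (P) is solvable for $f+\varepsilon$, and the a priori bounds allow us to let $\varepsilon\to0$. ∎

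**Remark 3.5** On $\mathbb S^5$, the sum of two equal antipodal bubbles solves (P) with a function $f$ that is bounded in $C^1$ and bounded away from zero. So the uniqueness of the blow up point stated in [3, Theorem 1.6] needs more than a $C^1$ bound. The proof above shows that $(*_L)$ with $X=0$ suffices. This covers the $C^2$-bounded families used in [3, Theorems 1.7 and 1.8].

## 4 Appendix

### 4.1 Some properties of potentials

For a positive function $v$ on $M_R$ put $u=v^{2/s}$ and $g=u^2h$. Let $A$ be the Schouten tensor of $g$, and set $J=\operatorname{tr}_gA$ and $E=A-Jg/n$.

**Lemma 4.1** *Let $v>0$ be the potential of $\nu$ on $M_R$.*

*(a) For $r\lesssim R$, both $r^{-s}\nu(B_r)$ and the mean of $v$ over $B_r$ are $\lesssim\inf_{B_r}v$.*

*(b) If $r\le1$ and $V\le Kr^{-4}$ in $B_{2r}$, then the scale invariant $C^{3,1/2}$ norm of $v$ in $B_r$ is at most $C(K)\inf_{B_r}v$.*

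*(c) If $f$ satisfies $(*_L)$, $r\le1$ and $Lr\le K$, then $\sup_{B_r}f$ is at most $C(K)$ times the mean of $f$ over $B_{2r}$.*

*(d) Suppose a sequence of potentials on $M_{R_i}$ is bounded at points that stay at bounded distance from the origin. Then a subsequence converges in $L^1_{loc}$ to a potential, and the measures converge vaguely. The convergence holds in $C^3_{loc}$ wherever $V_i$ is locally uniformly bounded.*

*(e) Suppose that $V$ is locally bounded. Then $J\ge0$, and $E\ge-\frac53Jg$ if $n=6$. On $\mathbb R^n$, the function $W=v^{-1}\int|x-y|^{-s-2}d\nu(y)$ satisfies*
$$\Delta v=2sWv,\qquad u^2J+\frac{|Du|^2}{u^2}=4W,\qquad\frac{|Du|^2}{u^2}+\frac{|D^2u|}u\lesssim W.$$

PROOF Part (a) holds for each kernel $|x-y|^{-s}$, and we integrate in $y$. Part (b) follows from (a) and interior $W^{4,p}$ estimates for $Pv=Vv$. Part (c) is the local maximum principle for subsolutions [7, Theorem 8.17], with the usual lowering of the exponent to $1$.

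For (d), the measures $(1+|y|)^{-s}\nu_i$ have bounded mass. The mass that escapes to infinity produces the additive constant. The last claim follows from (b).

For (e), stereographic projection reduces us to $\mathbb R^n$. The displayed relations follow by differentiating under the integral and using the formula
$$u^2J=\frac2s\Big(\frac{\Delta v}v-\frac2s\frac{|Dv|^2}{v^2}\Big).$$
The Cauchy–Schwarz inequality gives $|Dv|^2\le s^2Wv^2$, and hence $J\ge0$ (compare [9]).

For $n=6$, let $\mathcal C$ be the covariance matrix of $(y-x)/|y-x|^2$ under the probability measure $v(x)^{-1}|x-y|^{-2}d\nu(y)$. An additive constant in $v$ counts as mass at infinity. The formula
$$A=-\frac{D^2v}v+2\frac{Dv\otimes Dv}{v^2}-\frac{|Dv|^2}{2v^2}\mathrm{Id}$$
becomes $A=2(\operatorname{tr}\mathcal C)\mathrm{Id}-8\mathcal C$. So $u^2J=4\operatorname{tr}\mathcal C$ and $E\ge-\frac{20}3(\operatorname{tr}\mathcal C)\mathrm{Id}=-\frac53Jg$. ∎

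### 4.2 A localized Obata type identity

In this subsection, derivatives and norms are those of $g$, except in integrals involving $f$. Let $v$ solve (P) on $M_R$, and put
$$t=\frac{s\tau}2,\qquad a=n-1-t,\qquad\psi=\frac{|\nabla u|^2+R^{-2}}{2u}.$$
Note that $a\ge0$, and $a>0$ if $q>1$. We have
$$Q=\frac2sfu^{-t}=\Delta J-2|E|^2+\frac{n^2-4}{2n}J^2,\qquad\nabla^2u=-uA+\psi g,\qquad\operatorname{div}E=\frac{n-1}n\nabla J. \tag{11}$$
The second relation says that $u^{-2}g$ has constant curvature $R^{-2}$.

The quadratic expression of [20] and [1, Lemma 3.2] is
$$\mathcal D=u|\nabla J|^2-\frac{3n-4}{n-1}E(\nabla J,\nabla u)+\frac{n^2-2}{n-1}uJ|E|^2+2n\psi|E|^2 .$$
The mixed term is at most $3|E||\nabla J||\nabla u|\le\frac34u|\nabla J|^2+6\psi|E|^2$ in absolute value. Since $J\ge0$, it follows that
$$\mathcal D\ge\frac14u|\nabla J|^2+\Big(\frac{n^2-2}{n-1}uJ+4\psi\Big)|E|^2\ge0. \tag{12}$$

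For a compactly supported vector field $Y$, set
$$\mathcal B(Y)=\int\Big(-\langle\nabla J,\nabla\operatorname{div}Y\rangle+2|E|^2\operatorname{div}Y+\frac{n^2-4}nJ\langle\nabla J,Y\rangle\Big)dv_g .$$
By (11), $\mathcal B(Y)=\int\langle\nabla Q,Y\rangle dv_g$. With $e_n=(n^2+2n-4)/(n-1)$, define the *flux*
$$\begin{aligned}\Phi_a(v,\eta)=\mathcal B(u\nabla\eta)+a\int\Big(&2|E|^2\langle\nabla u,\nabla\eta\rangle-e_nJE(\nabla u,\nabla\eta)\\&-(\operatorname{div}\nabla u)\langle\nabla J,\nabla\eta\rangle-\big\langle\nabla J,\nabla\langle\nabla u,\nabla\eta\rangle\big\rangle\Big)dv_g .\end{aligned}$$
It depends only on the derivatives of $v$ of order at most three on the support of $\nabla\eta$.

**Proposition 4.2** *Assume $(*_L)$, and let $\Sigma=L^2f+\operatorname{div}_h(fX)-\Delta_hf$, a nonnegative measure. For smooth $\eta\ge0$ and $\varphi=\eta u^a$,*
$$\begin{aligned}a\int\eta\mathcal D\,dv_g+\Phi_a(v,\eta)+t\int Q\Big(a\eta\frac{|\nabla u|^2}u+\langle\nabla u,\nabla\eta\rangle\Big)dv_g+\frac2s\int\varphi\,d\Sigma\qquad\\=\frac2s\int f\big(L^2\varphi-\langle X,\nabla\varphi\rangle_h\big)dv_h .\end{aligned}\tag{13}$$
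*Moreover $f\varphi=\eta Vv^{s-1}$.*

PROOF Since $\frac2sf=Qu^t$ and $t+a=n-1$,
$$\frac2s\int\langle\nabla f,\nabla\varphi\rangle_h\,dv_h=\int\Big\langle\nabla Q+tQ\frac{\nabla u}u,\ u\nabla\eta+a\eta\nabla u\Big\rangle dv_g .$$
It therefore remains to compute $\mathcal B(\eta\nabla u)$. From (11) we get $\nabla\psi=-A\nabla u$, and
$$\operatorname{div}\nabla u=n\psi-uJ,\qquad\nabla\operatorname{div}\nabla u=-nE\nabla u-2J\nabla u-u\nabla J .$$
Hence the terms in the integrand of $\mathcal B(\eta\nabla u)$ that contain no derivative of $\eta$ add up to
$$\eta\Big(u|\nabla J|^2+nE(\nabla J,\nabla u)+2(n\psi-uJ)|E|^2+\frac{n^2+2n-4}nJ\langle\nabla J,\nabla u\rangle\Big).$$
We eliminate the last term by integrating the identity
$$\operatorname{div}(\eta JE\nabla u)=JE(\nabla u,\nabla\eta)+\eta\Big(E(\nabla J,\nabla u)+\frac{n-1}nJ\langle\nabla J,\nabla u\rangle-uJ|E|^2\Big).$$
This leaves $\int\eta\mathcal D\,dv_g$ plus the second integral in the definition of $\Phi_a$, and (13) follows. The last claim follows from $fu^{-t}=Vu^{-4}$ and $u^{n-5}=v^{s-1}$. ∎

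**Lemma 4.3** *Let $w=|x|^{-s}+H$ near the origin of $M_R$, and suppose that $H(\rho\,\cdot)\to H_0\in\mathbb R$ in $C^3(\{1\le|x|\le2\})$ as $\rho\to0$. Let $\eta$ be a radial cut-off for $B_1$ supported in $B_2$, and put $\eta_\rho=\eta(\cdot/\rho)$. Then*
$$\lim_{\rho\to0}\Phi_{n-1}(w,\eta_\rho)=8n(n-1)(n-2)\,\omega_{n-1}H_0 .$$

PROOF By scaling,
$$\Phi_{n-1}(w,\eta_\rho)=\rho^{-s}\Phi_{n-1}\big(|x|^{-s}+\rho^sH(\rho\,\cdot),\eta\big),$$
where the right side is computed on $M_{R/\rho}$. The metric $|x|^{-4}h$ is flat on every $M_R$, so $\Phi_{n-1}(|x|^{-s},\eta)=0$. The integrand of $\Phi_{n-1}$ depends smoothly on the $3$-jet of the function and on the background metric. The limit is therefore $H_0$ times the derivative of $\Phi_{n-1}(|x|^{-s}+\epsilon,\eta)$ at $\epsilon=0$, computed on $\mathbb R^n$.

In the variable $y=x/|x|^2$ we have $g=(1+\epsilon|y|^{-s})^{4/s}dy^2$, and
$$u=|y|^2+O(\epsilon),\qquad J=4\epsilon|y|^{2-n}+O(\epsilon^2),\qquad E=O(\epsilon).$$
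The quadratic terms do not contribute to the derivative. Neither do the terms pairing $\nabla J$ with the gradient of a function compactly supported in $\{y\ne0\}$, because $|y|^{2-n}$ is harmonic. Only the term containing $\operatorname{div}\nabla u=2n+O(\epsilon)$ remains. Since $\eta$ vanishes near $y=0$ and equals $1$ near infinity, this term gives
$$-8n(n-1)\int\langle\nabla|y|^{2-n},\nabla\eta\rangle\,dy=8n(n-1)(n-2)\,\omega_{n-1}.$$
∎
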